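# The Price of Clearing a Market with Bundles

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much a seller of indivisible objects loses when he may bundle the objects but must sell all of them at equilibrium prices. The solution concept is the *market-clearing combinatorial Walrasian equilibrium* (MC-CWE) of Feldman and Lucier. Let $\mu$ be the smaller of the number of agents and the number $m$ of objects. The worst-case welfare loss was known to lie between $\Omega(\log\mu)$ and $\tilde O(\sqrt\mu)$. We show that it is $\Theta(\log \mu)$ for arbitrary monotone valuations. For sub-additive valuations we prove that market clearance costs only a *constant* factor in revenue: every equilibrium that withholds objects can be converted into one that sells everything and keeps a constant fraction of the revenue. We also give an $O(\sqrt m)$-approximate MC-CWE mechanism for arbitrary valuations. All three constructions are deterministic and use polynomially many demand and value queries.

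## 1 Introduction

A price system is expected to do two things at once. It should leave each buyer content with his purchase, and it should leave no goods on the shelf. In convex economies both can be achieved [1]. With indivisible goods they are often incompatible, and a market designer must decide what to give up.

Concretely, suppose that $m$ objects are to be sold to $n$ agents, and agent $i$ has value $v_i(Z)$ for the set $Z$. A *Walrasian equilibrium* prices the objects so that each agent receives a utility-maximizing set and the market clears. It exists for gross substitutes valuations, and can fail to exist outside that class [8, 10].

Feldman, Gravin and Lucier [6] let the seller package the objects into bundles before pricing them, and also let him leave bundles unsold. The resulting *combinatorial Walrasian equilibrium* (CWE) can always achieve half of the optimal welfare. However, a seller who holds unsold goods is tempted to mark them down, so a CWE relies on his power to commit. Feldman and Lucier [7] therefore introduced the *market-clearing* CWE (MC-CWE), which permits bundling but not withholding, and asked what this requirement costs.

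Dobzinski, Feldman, Talgam-Cohen and Weinstein [4] showed that the loss in welfare can be a factor of $\Omega(\log\mu)$, where $\mu=\min\{m,n\}$, and is at most $\tilde O(\sqrt\mu)$. They left this gap open, even for submodular valuations. We close it for all valuations. We also show that when buyers have no complements, the power to withhold supply is worth only a constant factor to the seller.

### 1.1 Our Results and Techniques

Table 1 summarizes the results. Each welfare guarantee is obtained as a guarantee on revenue. We have not optimized constants.

| | General | Sub-additive |
|---|---|---|
| MC-CWE welfare gap | $\Theta(\log\mu)$ | $\Theta(\log\mu)$, and also $O(1+\log\Delta)$ |
| Revenue loss against a given CWE | $O(\log\mu)$; $O(1)$ if its prices are comparable | $O(1)$ |
| Poly-time MC-CWE approximation | $O(\sqrt m)$ | $O(\log\mu)$ |

*Table 1. Here $\Delta$ is the ratio of the largest to the smallest positive value in an optimal allocation. The lower bound in the first row is from [4]. The best earlier upper bound that we know for that row is $\tilde O(\sqrt\mu)$, in both columns.*

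**General valuations.** We convert any allocation into an MC-CWE whose revenue is an $\Omega(1/\log\mu)$ fraction of the allocation's welfare (Theorem 3.6). This is tight. It also answers the question of [4] whether a logarithmic revenue guarantee holds for all gross substitutes valuations. The core is a conversion with constant loss: a CWE that sells $k$ bundles at price at least $x$ yields an MC-CWE with revenue $\Omega(kx)$ (Theorem 3.1).

The obstacle is a cascade. If the unsold objects are offered as one bundle, the agent who takes it may abandon his own bundle. That bundle joins the unsold objects, which then attract another agent, and so on. We try to stop the cascade by attaching the abandoned bundle to a set of maximum surplus and selling the two together. An attempt fails only if this package tempts further buyers, so each failure produces a package with two new buyers who bid almost equally for it. If there are many failures, these packages form a second market in which each buyer has a replacement, and that market can be cleared.

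**Sub-additive valuations.** For this class the conversion loses a constant factor whatever the prices are (Theorem 4.1). We split the buyers into low payers and high payers, and regroup the goods of the high payers into a few large bundles. If many low payers value each large bundle, competition sells all of these bundles. Otherwise some large bundle tempts very few low payers, and it can absorb an abandoned bundle without starting a cascade. It follows that a constant fraction of the optimal welfare is attainable when the winners' values are comparable (Corollary 4.4).

We do not know whether Theorem 4.1 holds without sub-additivity, or whether the welfare gap is constant for submodular valuations.

### 1.2 Relation to Prior Work

Feldman and Lucier [7] show that the welfare gap is $1$ for super-additive valuations and at most $2$ for uniform budget-additive valuations. They also give an $O(\sqrt m)$-approximate mechanism for super-additive valuations. Theorem 3.7 extends that ratio to all valuations.

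The closest work is [4], where an MC-CWE is called a *competitive bundling equilibrium*. It proves logarithmic bounds for multi-unit markets, budget-additive valuations, and some matroid valuations. We use two of its ideas: it suffices to clear the market for a subset of the agents, and bundles with enough interested buyers are all sold. From [6] we take the ascending procedure of Section 2.1, the use of half-value starting prices, and the conversion of utility into revenue by a flat surcharge. We prove the versions that we need.

Other approaches allow non-linear bundle prices [2], or keep item prices and drop market clearance [9]. An envy-free item pricing as in [9] becomes a CWE once each purchase is bundled, so Theorem 4.1 applies to its revenue as well.

## 2 Preliminaries

There is a set $M$ of $m$ objects and a set $N$ of $n$ agents. Each valuation $v_i:2^M\to\mathbb R_{\ge0}$ is non-decreasing, with $v_i(\emptyset)=0$. It is *sub-additive* if $v_i(Z\cup Z')\le v_i(Z)+v_i(Z')$ for all $Z,Z'$. Let $V=\max_i v_i(M)$, and assume $V>0$. We write OPT for the optimal welfare.

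A *menu* is a collection of disjoint non-empty bundles with non-negative prices. An agent's utility for a set of bundles is his value for their union minus their total price. He *demands* the sets of maximum utility. To *merge* bundles is to replace them by their union, priced at the sum of their prices. Merging only removes options.

A *CWE* is a menu with an assignment of bundles to distinct agents, in which each agent demands what he receives (one bundle or nothing). It is an *MC-CWE* if the assigned bundles cover $M$. The definition in [7] also allows an unsold bundle of price zero. This makes no difference, since such a bundle can be merged with a sold one. The *revenue* is the total price of the assigned bundles, and is at most the welfare.

As in [6, 7], algorithms may ask value queries and demand queries over any menu. "Polynomial time" refers to this model.

**Partial equilibria.** A *partial equilibrium* consists of a set $K\subseteq N$ and a menu $(C_i,p_i)_{i\in K}$ in which each $i\in K$ demands $C_i$. Other agents are ignored. It is *complete* if its bundles cover $M$. The buyers in a CWE form a partial equilibrium. We retain a partial equilibrium if we delete some agents together with their bundles. We also retain one if all utilities are at least $f\ge0$ and we add $f$ to every price.

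Given a partial equilibrium, write $C_T=\bigcup_{j\in T}C_j$, $p(T)=\sum_{j\in T}p_j$ and $u_i=v_i(C_i)-p_i\ge0$. The *bid* of $i\in K$ for $Z\subseteq M$ is
$$b_i(Z)=v_i(Z)-u_i .$$
Bids are non-decreasing in $Z$, are at most $V$, and satisfy
$$b_i(C_i)=p_i,\qquad b_i(C_T)\le p(T)\quad\text{for all } T\subseteq K. \tag{1}$$
In any menu, the *gain* of $i$ from a set of bundles is his bid for their union minus their total price. Gain and utility differ by the constant $u_i$, so an agent demands exactly the sets of maximum gain.

We use one elementary fact. Suppose the positive numbers $a_1,\dots,a_k$ lie within a factor $\Delta$ of each other, and $y\cdot|\{i:a_i\ge y\}|\le Q$ for every $y>0$. Then
$$\sum_i a_i\le Q\cdot\min\{H_k,\;1+\ln\Delta\}, \tag{2}$$
where $H_k$ is the $k$-th harmonic number. The first bound holds because the $j$-th largest number is at most $Q/j$. The second follows by integrating $|\{i:a_i\ge y\}|$ over $y$.

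### 2.1 Ascending Prices

The next lemma is essentially from [6]. We state it with *fees*: an agent with fee $f_i\ge0$ is charged $f_i$, on top of the prices, whenever he buys a non-empty set. We call the result his *net utility*. Fees are a device of the algorithm and do not appear in the final equilibrium.

**Lemma 2.1.** *Take a menu, a set $A$ of agents with fees, and a possibly empty assignment of bundles to distinct agents of $A$, each of whom maximizes his net utility. In polynomial time one can merge bundles, raise prices and reassign bundles so that:*

1. *every agent of $A$ holds one bundle or nothing, and maximizes his net utility;*
2. *every unheld bundle is an initially unheld bundle, at its initial price.*

*In particular, the holders form a partial equilibrium in which holder $i$ has utility at least $f_i$.*

*Proof.* In this proof, demand refers to net utility. Place the agents without a bundle in a queue. Remove an agent $z$ from the queue, and start with no bundle marked. Call $z$ and the holders of marked bundles *active*. Raise the prices of the marked bundles at a common rate until some active agent $i$ demands a possibly empty set $Z$ of unmarked bundles. At the start no raise is needed.

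If $Z$ is a single held bundle, then $i$ marks it and we continue. Otherwise we merge $Z$, give it to $i$, and put the former holders of its parts in the queue. If $i\ne z$, his old bundle passes to the agent who marked it, that agent's bundle passes on in the same way, and so on back to $z$. This ends the iteration.

During a raise, each active agent demands a single marked bundle. Every other set containing a marked bundle loses utility at least as fast. So each marked bundle remains demanded both by its holder and by the agent who marked it. The other agents outside the queue keep their utility while their options get worse. Thus all agents outside the queue demand what they hold after each iteration. Held bundles remain held, possibly after merging, and a bundle that stays unheld is never altered.

Each raise is computed with one demand query per active agent, and an iteration marks at most $m$ bundles. An iteration either reduces the number of bundles, or leaves it unchanged and shortens the queue. So the running time is polynomial. ∎

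With $A=N$ and zero fees, the lemma turns a complete partial equilibrium into an MC-CWE with no less revenue (cf. [4]). Each of our algorithms therefore builds polynomially many complete partial equilibria, called *candidates*, and converts the best one. One candidate always sells $M$ at price $V$. **Throughout, $R$ denotes the largest revenue of a candidate, so $R\ge V$.**

## 3 General Valuations

In this section valuations are arbitrary. We first show that revenue collected at one price level survives market clearance, up to a constant factor.

**Theorem 3.1.** *Given a partial equilibrium with $k$ agents in which every price is at least $x>0$, one can compute in polynomial time an MC-CWE with revenue at least $kx/64$.*

If $k=1$ then $kx\le V$, so assume $k\ge2$. Put $\rho=x/16$. All bids and gains in the proof refer to the given partial equilibrium.

Algorithm 1 has two phases. The first maintains a set $S$ of agents who still have their original bundles. The remaining objects form the *leftover* $L$. Each round either finds a way to sell $L$, or removes from $S$ a package $B_a$ and two agents who bid almost equally for it. The second phase discards the original menu and sells these packages instead.

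---

**Algorithm 1: ClearMarket**

*Phase 1.* Let $S$ be $K$ minus two arbitrary agents. At all times in this phase, $L=M\setminus C_S$, the agents $g,g'\in K$ have the highest and second-highest bids for $L$, and $\pi=b_{g'}(L)$. For $B\subseteq S$ let $t(B)=\max_{i\in K\setminus\{g\}}b_i(C_B)$. Ties are broken arbitrarily. For rounds $a=1,2,\dots$:

1. While some $i\in K$ and $T\subseteq S$ satisfy $b_i(L\cup C_T)>\max\{b_i(L),\pi\}+\rho|T|$, remove $T$ from $S$.
2. If $|S|\le1$ or $g\notin S$, end the phase.
3. Choose $Y\subseteq S$ maximizing the *surplus* $t(Y)-\rho|Y|$. Call the maximum $\sigma_a$.
4. Set $B\leftarrow Y\cup(\{g,g'\}\cap S)$. Let $j_a\neq g$ attain $t(B)$. If $j_a\notin S\setminus B$, end the phase.
5. Set $B\leftarrow B\cup\{j_a\}$. Let $i_a\ne g$ attain $t(B)$. If $i_a\notin S\setminus B$, end the phase.
6. Record $B_a=B$ and $D_a=C_B$. Remove $B\cup\{i_a\}$ from $S$.

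When the phase ends, build the candidate of Lemma 3.2.

*Phase 2.* Let $h$ be the number of completed rounds, and stop if $h=0$. Let $A=\{i_a,j_a:a\in[h]\}$, $w_a=\rho(|B_a|+1)$ and $I=[h]$. Write $D_T=\bigcup_{a\in T}D_a$ and $w(T)=\sum_{a\in T}w_a$. At all times in this phase, $L^*=M\setminus D_I$ and $\pi^*=\max_{i\in A}b_i(L^*)$.

7. While some $i\in A$ and $T\subseteq I$ satisfy $b_i(L^*\cup D_T)>\pi^*+w(T)$, remove $T$ from $I$.
8. Price $L^*$ at $\pi^*-4\rho$, and each $D_a$ with $a\in I$ at $r_a=b_{i_a}(D_a)-4\rho$. Apply Lemma 2.1 to this menu and the agents $A$, with fees $f_i=u_i$ and the empty assignment. The holders form a candidate.

---

Step 3 and each test in steps 1 and 7 take one demand query per agent. In the tests, the leftover is offered at price zero. So the algorithm runs in polynomial time.

We record what holds in a round once step 1 is finished. Since $L$ contains two original bundles, $\pi\ge x$. Also
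$$b_i(L\cup C_T)\le\max\{b_i(L),\pi\}+\rho|T|\qquad(i\in K,\ T\subseteq S). \tag{3}$$
If step 3 is reached, then $S$ contains an agent other than $g$, whose own bundle gives $\sigma_a\ge x-\rho=15\rho$. By the choice of $Y$,
$$b_i(C_T)\le\sigma_a+\rho|T|\qquad(i\in K\setminus\{g\},\ T\subseteq S). \tag{4}$$
In steps 4 and 5 we have $Y\subseteq B$ and $|B|\le|Y|+3$. Hence
$$t(B)\ge\sigma_a+\rho|Y|\ge\sigma_a+\rho|B|-3\rho. \tag{5}$$

We now analyze the two phases in turn.

**Lemma 3.2.** *When Phase 1 ends, one can build a candidate with revenue at least $\rho|S|$.*

*Proof.* If $|S|\le1$, the candidate that sells $M$ suffices.

Suppose $g\notin S$. Give $L$ to $g$ at price $\pi$, and give $C_j$ to each $j\in S$ at price $p_j$. By (1) and (3), no set gives an agent of $S$ positive gain. No set gives $g$ more than his gain $b_g(L)-\pi\ge0$ from $L$. This is the required candidate.

Otherwise the phase ends in step 4 or 5, where some agent $e\neq g$ outside $S\setminus B$ attains $t(B)$. Neither $g$ nor $g'$ lies in $S\setminus B$. Offer $L$ at price $\pi$, the bundle $C_B$ at price $t(B)$, and each $C_j$ with $j\in S\setminus B$ at price $p_j$. This menu covers $M$. By (5), $t(B)\ge\rho|B|$, so its total price is at least $\rho|S|$.

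We claim that no agent $i\in K\setminus\{g\}$ has positive gain from any set. For sets containing $L$, this follows from (3), since $b_i(L)\le\pi$, $t(B)\ge\rho|B|$ and $p_j\ge\rho$. For sets containing neither $L$ nor $C_B$, it follows from (1). For $C_B$ alone, it is the definition of $t(B)$. Finally, for non-empty $T\subseteq S\setminus B$, (4) and (5) give
$$b_i(C_B\cup C_T)\le t(B)+3\rho+\rho|T|\le t(B)+p(T).$$
Thus $g'$ demands $L$, agent $e$ demands $C_B$, and each $j\in S\setminus B$ demands $C_j$, all with gain zero.

It remains to place $g$. By (1) and (3), he likes $L$ at least as much as any set containing $L$, and as any set containing neither $L$ nor $C_B$. If he demands $L$, give $L$ to $g$ and $C_B$ to $e$. If not, he demands a set that contains $C_B$ but not $L$. Merge that set, give it to $g$, and give $L$ to $g'$. In both cases each remaining bundle $C_j$ goes to $j$, and we obtain a complete partial equilibrium. ∎

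**Claim 3.3.** *The $2h$ agents $i_a,j_a$ are distinct. For every $a\in[h]$ and $i\in A$:*

1. *$b_i(D_a)\le b_{i_a}(D_a)$;*
2. *$\sigma_a+\rho|B_a|-3\rho\le b_{j_a}(D_a)\le b_{i_a}(D_a)\le\sigma_a+\rho|B_a|$;*
3. *$b_i(D_T)\le\sigma_a+\rho\sum_{c\in T}|B_c|$ for every $T\subseteq[h]$ with $\min T=a$.*

*Proof.* In a completed round, $g$, $j_a$ and $i_a$ are three distinct members of $S$, and all three are removed. So the agents $i_a,j_a$ are distinct, and none of them plays the role of $g$ in a completed round. Part 1 now follows from step 5.

In step 4, agent $j_a$ bids at least $\sigma_a+\rho|Y|$ for a subset of $D_a$, and $|B_a|\le|Y|+3$. Together with part 1 and (4), this gives part 2. The sets $B_c$ with $c\ge a$ are disjoint subsets of $S$ at step 3 of round $a$, so (4) gives part 3. ∎

**Lemma 3.4.** *If $h\ge1$, then step 8 sells every bundle, and its revenue is at least $w([h])$.*

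*Proof.* Initially $C_{i_1}\subseteq L^*$, so $\pi^*\ge x$. Removing $T$ in step 7 raises $\pi^*$ by more than $w(T)$. Hence in step 8,
$$\pi^*-4\rho\ge w([h]\setminus I).$$
By Claim 3.3 and $\sigma_a\ge15\rho$,
$$r_a\ge\sigma_a+\rho|B_a|-7\rho\ge\rho|B_a|+8\rho=w_a+7\rho. \tag{6}$$
So the starting prices are non-negative and total at least $w([h])$. It remains to show that all $|I|+1$ bundles are sold.

Consider the gains of agents in $A$ at the starting prices.

- A single bundle gives gain at most $4\rho$.
- A set of two or more bundles $D_c$ gives gain at most $7\rho-8\rho<0$. To see this, apply part 3 of Claim 3.3. Use the first bound in (6) for the earliest bundle and the second bound for the others.
- A set consisting of $L^*$ and at least one other bundle gives gain at most $4\rho-7\rho<0$, by step 7 and (6).

With fees $u_i$, the net utility of a non-empty set equals its gain. A merged bundle would be held at the end of step 8, and its holder would have negative net utility. So no merge takes place.

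Next we exhibit a matching of all the bundles to distinct agents. Match $L^*$ to an agent $g^*\in A$ who bids $\pi^*$ for it. Match each $D_a$, $a\in I$, to $i_a$, unless $i_a=g^*$, in which case match it to $j_a$. Every matched pair has starting gain $4\rho$, except possibly one pair, whose gain is at least $\rho$ by Claim 3.3. The total starting gain therefore exceeds $4\rho|I|$.

We finish with the usual duality argument for assignment markets [12]. Let $y_i\ge0$ be the final net utility of agent $i$, and let $z_D\ge0$ be the rise in the price of bundle $D$. Then $y_i+z_D$ is at least the starting gain of $i$ from $D$, with equality if $i$ holds $D$. Agents without a bundle have $y_i=0$, and unsold bundles have $z_D=0$. Consequently
$$4\rho|I|<\sum_{i\in A}y_i+\sum_D z_D\le4\rho\cdot(\text{number of sold bundles}),$$
and all $|I|+1$ bundles are sold. ∎

*Proof of Theorem 3.1.* In Phase 1, let $\Phi=b_g(L)+\pi$ be the sum of the two highest bids for $L$. It is initially at least $2x$, never decreases, and never exceeds $2V$.

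A removal in step 1 raises $\Phi$ by more than $\rho|T|$. Indeed, if the violating agent $i$ is $g$, consider the new bids of the old $g$ and $g'$. Otherwise consider the new bids of $i$ and the old $g$. So the agents removed at the start or in step 1 number at most $2V/\rho\le2R/\rho$.

By Lemma 3.4, step 6 removes $w([h])/\rho\le R/\rho$ agents in total. By Lemma 3.2, at most $R/\rho$ agents remain in $S$. Hence $k\le4R/\rho=64R/x$. ∎

The theorem controls utilities as well as prices.

**Corollary 3.5.** *Given any partial equilibrium, one can build candidates in polynomial time so that for all $y>0$,*
$$y\cdot|\{i:p_i\ge y\}|\le64R\qquad\text{and}\qquad y\cdot|\{i:u_i\ge y\}|\le64R .$$

*Proof.* For the first bound, run Algorithm 1 on the agents with $p_i\ge y$. For the second, keep the agents with $u_i\ge y$, add $y$ to their prices, and run Algorithm 1. It suffices to try the values of $y$ that occur as prices or utilities. ∎

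### 3.1 The Gap in Social Welfare

**Theorem 3.6.** *Given an allocation $(O_1,\dots,O_n)$ with welfare $W$, one can compute in polynomial time an MC-CWE whose revenue, and hence welfare, is at least $W/(256H_\mu)$.*

*Proof.* Following [6], price each non-empty $O_i$ at $v_i(O_i)/2$, and apply Lemma 2.1 to all agents with zero fees. If $O_i$ is sold, alone or inside a larger bundle, it contributes at least $v_i(O_i)/2$ to the revenue. If it is unsold, agent $i$ has utility at least $v_i(O_i)/2$. So the holders form a partial equilibrium with $\sum_i(p_i+u_i)\ge W/2$.

There are at most $\mu$ holders. By Corollary 3.5 and (2), each of $\sum_ip_i$ and $\sum_iu_i$ is at most $64RH_\mu$. Thus $W\le256RH_\mu$. ∎

Dobzinski et al. [4] construct sub-additive markets with $n=m$ in which every MC-CWE has welfare $O(\mathrm{OPT}/\log m)$. The worst-case gap is therefore $\Theta(\log\mu)$, both for general and for sub-additive valuations.

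### 3.2 Polynomial-Time Mechanisms

Theorem 3.6 turns any $\alpha$-approximation algorithm for welfare into an $O(\alpha\log\mu)$-approximate MC-CWE mechanism. As in [7], we impose no incentive constraints. For sub-additive valuations, Feige's randomized $2$-approximation with demand queries [5] gives the ratio $O(\log\mu)$ in expectation.

For general valuations the extra logarithm can be avoided. The next theorem matches the $O(\sqrt m)$ ratio known without equilibrium constraints [3]. A ratio of $m^{1/2-\epsilon}$ requires exponential communication [11].

**Theorem 3.7.** *For arbitrary valuations, one can compute in polynomial time an MC-CWE with revenue $\Omega(\mathrm{OPT}/\sqrt m)$.*

*Proof.* Let $y_\ell=V/2^\ell$ for $\ell=1,\dots,\lceil\log_2m\rceil$. For each $\ell$ and each $k\in[m]$, offer every object separately at price $y_\ell k/(4m)$, and apply Lemma 2.1 to all agents with fee $y_\ell/2$. Add $y_\ell/2$ to the price of each held bundle. The holders form a partial equilibrium with prices in $[y_\ell/2,V]$, to which we apply Corollary 3.5. By (2), its revenue is at most $64R(\ell+2)$.

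Fix an optimal allocation, and let $k_\ell$ be the number of agents whose value in it exceeds $y_\ell$. Suppose $k_\ell\ge1$, and consider the run with $k=k_\ell$. At least $k_\ell/2$ of these agents have optimal sets of size at most $2m/k_\ell$. Each such agent has positive net utility for his optimal set at the starting prices. So either he ends as a holder, or some object of that set is sold.

There are no more holders than sold objects, so at least $k_\ell/4$ objects are sold. It follows that $y_\ell k_\ell^2/(16m)\le64R(\ell+2)$. Since $y_\ell\le R/2^\ell$,
$$y_\ell k_\ell\le32R\sqrt{m(\ell+2)2^{-\ell}}.$$
Agents of value at most $V/m$ contribute at most $V$ in total. Hence $\mathrm{OPT}\le V+\sum_\ell2y_\ell k_\ell=O(R\sqrt m)$. ∎

## 4 Sub-additive Valuations

When the prices of a CWE are spread over many scales, Theorem 3.1 recovers the revenue of only one scale. For sub-additive valuations we can recover a constant fraction of the total.

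**Theorem 4.1.** *Suppose that valuations are sub-additive. Given a partial equilibrium with revenue $P$, one can compute in polynomial time an MC-CWE with revenue at least $P/2000$. In particular, the optimal revenues of CWE and MC-CWE are within a constant factor in every sub-additive market.*

Assume $P>0$, and order the agents of $K$ by non-decreasing price. Let $K_1$ be the shortest prefix with $p(K_1)\ge P/5$, let $\tau>0$ be its largest price, and let $K_2=K\setminus K_1$. Prices in $K_2$ are at least $\tau$. Since $\tau\le V\le R$,
$$p(K_1)\ge P/5,\qquad p(K_2)\ge4P/5-R. \tag{7}$$
Bids and gains again refer to the given partial equilibrium. We first regroup the goods of $K_2$ into a small number of bundles.

**Lemma 4.2.** *One can compute disjoint non-empty sets $Y_1,\dots,Y_h\subseteq C_{K_2}$, agents $e_a\in K_2$ (not necessarily distinct), and numbers $\gamma_a\ge0$ such that*
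$$h\tau\le384R,\qquad b_{e_a}(Y_a)\ge2(\gamma_a+\tau),\qquad\sum_a\gamma_a\ge p(K_2)/4-384R .$$

*Proof.* Offer each $C_j$, $j\in K_2$, at price $p_j/2$. Apply Lemma 2.1 to the agents of $K_2$ with fees $u_i+\tau/3$. The holders form a partial equilibrium with utilities at least $\tau/3$. By Corollary 3.5, there are at most $192R/\tau$ of them.

If $C_j$ ends unheld, it offers agent $j$ net utility $p_j/2-\tau/3>0$, so $j$ is a holder. The final menu therefore has at most $384R/\tau$ bundles. Their prices total at least $p(K_2)/2$.

For each final bundle $Y$, with price $q$, some agent of $K_2$ bids at least $q$. This is its holder if it has one, and its original owner otherwise. Set $\gamma=q/2-\tau$, and keep the bundles with $\gamma\ge0$. ∎

The next lemma shows that one such bundle can stop the cascade, provided that the low payers do not want it. This is the only place where sub-additivity is used.

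**Lemma 4.3.** *Let $J\subseteq K_1$, $Y\subseteq C_{K_2}$, $e\in K_2$ and $\gamma\ge0$. Suppose that $b_e(Y)\ge2(\gamma+\tau)$, and that $v_i(Y)\le\gamma$ for all $i\in J$. Then one can build a candidate with revenue at least $p(J)$.*

*Proof.* Assume $J\neq\emptyset$, and let $S$ be $J$ minus one agent. Maintain $L=M\setminus(Y\cup C_S)$ and $\pi=\max_{i\in J}b_i(L)$. While some $i\in J$ and $T\subseteq S$ satisfy $b_i(L\cup C_T)>\pi+p(T)$, remove $T$ from $S$. The inequality $\pi\ge p(J\setminus S)$ holds initially and is preserved by each removal. At the end, let $g\in J$ attain $\pi$.

Offer $L$ at price $\pi$, $Y$ at price $\gamma$, and each $C_j$ with $j\in S$ at price $p_j$. This menu covers $M$, and its total price is at least $p(J)$. No agent of $J$ has positive gain from a set without $Y$, by (1) and the stopping rule. By sub-additivity, adding $Y$ raises his value by at most its price $\gamma$. So he has no positive gain from any set.

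If $g\in S$, merge $C_g$ with $Y$. Let $Y'$ denote the bundle now containing $Y$, whose price is at most $\gamma+\tau$. Assign $L$ to $g$, and $C_j$ to each $j\in S\setminus\{g\}$. These agents have gain zero, so they demand their bundles. Only $Y'$ is unassigned.

Agent $e$ has gain at least $\gamma+\tau>0$ from $Y'$. By (1), he has gain at most zero from any set containing neither $Y'$ nor $L$. Take a set that he demands.

- If it contains $Y'$, call it $Z$.
- Otherwise it contains $L$ and has gain at least $\gamma+\tau$, so adding $Y'$ to it leaves a non-negative gain. Merge $L$ with $Y'$. In the new menu, $e$ demands some set $Z$ containing the merged bundle, since all other sets have gain at most zero.

In either case, merge $Z$, give it to $e$, and delete the agents whose bundles it contains. The remaining agents still demand their bundles. All objects are sold, and the total price is unchanged. ∎

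*Proof of Theorem 4.1.* Apply Lemma 4.2. Say that $i\in K_1$ *likes* $Y_a$ if $v_i(Y_a)>\gamma_a$. There are two cases.

Suppose some $Y_a$ is liked by fewer than $h$ agents. Let $J$ consist of the other agents of $K_1$. Lemma 4.3 and (7) give
$$R\ge p(J)\ge p(K_1)-h\tau\ge P/5-384R,$$
so $P\le1925R$.

Otherwise every $Y_a$ is liked by at least $h$ agents. We claim that $R\ge\sum_a\gamma_a$. This is trivial if $h=0$. For $h\ge1$ we use the high-demand argument of [4]. Add all remaining objects to $Y_1$, price each $Y_a$ at $\gamma_a$, and apply Lemma 2.1 to $K_1$ with zero fees. If some $Y_a$ were unheld, there would be fewer than $h$ holders. Some agent who likes $Y_a$ would then hold nothing, although $Y_a$ offers him positive utility. So all bundles are held, which proves the claim. By Lemma 4.2 and (7),
$$R\ge p(K_2)/4-384R\ge P/5-R/4-384R,$$
so $P\le1927R$. ∎

As a corollary, the welfare gap for sub-additive valuations is bounded in terms of the spread of the values, whatever the size of the market.

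**Corollary 4.4.** *Suppose that valuations are sub-additive. Given an allocation with welfare $W$ whose positive values lie within a factor $\Delta$ of each other, one can compute in polynomial time an MC-CWE with revenue at least $W/(6000(1+\ln\Delta))$.*

*Proof.* Let $(O_i)$ be the allocation, let $y$ be one of its positive values, and suppose that $k$ agents have $v_i(O_i)\ge y$. Offer their sets at price $y/3$ each, and apply Lemma 2.1 to these agents with fee $y/3$. For each of them, either $O_i$ is sold, alone or inside a larger bundle, or $i$ is a holder.

Adding $y/3$ to the price of each held bundle thus gives a partial equilibrium with revenue at least $ky/3$. By Theorem 4.1, $ky\le6000R$. Do this for every such $y$, and apply (2). ∎
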